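# The equations of the singular set of a simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-regular elements of a complex simple Lie algebra are the common zeros of the Jacobian minors of the basic invariants. We decide whether these minors generate the vanishing ideal in all but seven types. In the simply laced case they do so exactly for $\mathfrak{sl}_n$ with $n\le5$. For Hermitian and for real symmetric matrices with a repeated eigenvalue, we determine all equations of lowest degree, for every $n$. We also show that for large $n$ the ideal for $\mathfrak{sl}_n$ is not generated in its lowest degree.

## 1. Introduction

Let $\mathfrak g$ be a complex reductive Lie algebra of rank $\ell$, with $N$ positive roots and basic invariants $p_1,\dots,p_\ell$. Let $J\subset\mathbb C[\mathfrak g]$ be the ideal generated by the coordinates of $dp_1\wedge\dots\wedge dp_\ell$. These have degree $N$. By Kostant [K], the radical $I=\sqrt J$ is the ideal of the set $\operatorname{Sing}\mathfrak g$ of non-regular elements.

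For $\mathfrak{gl}_n$ we have $N=\binom n2$, and $J$ is generated by the maximal minors of the $n^2\times n$ matrix $(1,A,\dots,A^{n-1})$. The same minors define ideals $J\subset I=\sqrt J$ on the space $\mathrm{Sym}_n$ of symmetric matrices. In these two cases $I$ is the complexified ideal of the Hermitian, respectively real symmetric, matrices with a repeated eigenvalue. Every formula for the discriminant as a sum of squares is therefore built from elements of $I_N$.

The problem is to find the equations in $I$, and above all to decide whether $I=J$.

### Previous results

Kostant and Wallach [KW] proved that $I_d=0$ for $d<N$, and the following.

> **(KW)** For simple $\mathfrak g$, the module $J_N$ is multiplicity free. Its highest weights are the sums of the roots in the $\ell$-element upper ideals of the poset of positive roots.

This leaves open whether $J_N=I_N$ and whether $J=I$. Domokos [D1, §2] asked when minors of this kind generate the vanishing ideal, with $\mathrm{Sym}_n$ as the motivating case. He found generators of $I$ for $3\times3$ Hermitian and symmetric matrices [D3], and located some summands of $I_N$ for general $n$ [D1, D2, D3]. Frank, Pályi, Pintér and Varjas [FPPV] proved that the matrix variety is not Cohen–Macaulay in general, and noted that its ideal is not well understood.

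### New results

**Theorem A.** *Let $\mathfrak g$ be simple.*

1. *$J=I$ in types $A_1,A_2,A_3,A_4,B_2,G_2$.*
2. *$J\ne I$ in types $A_\ell$ $(\ell\ge5)$, $B_\ell$ and $C_\ell$ $(\ell\ge6)$, $D_\ell$ $(\ell\ge4)$, $E_6$, $E_7$, $E_8$.*

The substance of part 1 is $A_3$ and $A_4$.

To describe $I_N$ for matrices, take the following simple roots, with $j\ge1$.

- For $\mathfrak{gl}_n$: $\alpha_0=\epsilon_1+\epsilon_{-1}$ and $\alpha_{\pm j}=\epsilon_{\pm(j+1)}-\epsilon_{\pm j}$. The diagram is a line indexed by $\mathbb Z$.
- For $\mathrm{Sym}_n$: $\alpha_0=\epsilon_1+\epsilon_2$ and $\alpha_j=\epsilon_{j+1}-\epsilon_j$. The diagram is the ray $1,2,3,\dots$ with $0$ joined to $2$.

Join a new vertex $*$ to $0$. In the Weyl group of the resulting tree, let $\mathcal W_n$ be the set of $w$ of length $n$ such that every root in $\operatorname{Inv}(w)=\Phi^+\cap w\Phi^-$ has $\alpha_*$-coefficient $1$. Up to inversion, these are minuscule elements in the sense of Peterson and Proctor [Pr]. Write
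$$\sum_{\beta\in \operatorname{Inv}(w)}\beta=n\alpha_*+\sum_jc_j\epsilon_j .$$
Let $V(w)$ be the irreducible $GL_n$-module, respectively $O_n$-module, whose diagram has column lengths $c_j$. For $GL_n$ this means that the highest weight has $c_j$ entries $\ge j$ and $c_{-j}$ entries $\le -j$.

**Theorem B.** *For $\mathfrak{gl}_n$ and for $\mathrm{Sym}_n$, $n\ge 2$, there is a multiplicity-free decomposition*
$$I_N\cong\bigoplus_{w\in\mathcal W_n}V(w).$$
*The submodule $J_N$ consists of the summands with $\sum c_j=2(n-1)$. We have $J_N=I_N$ exactly when $n\le5$ for $\mathfrak{gl}_n$, and exactly when $n\le7$ for $\mathrm{Sym}_n$.*

In particular, the minors do not generate the ideal of degenerate symmetric matrices for any $n\ge8$.

**Theorem C.** *For $\mathfrak{gl}_{42}$, the ideal $I$ is not generated by $I_N$. As $n\to\infty$, the ideal $I$ of $\mathfrak{gl}_n$ has a minimal generator of degree at least $N+(1-o(1))\sqrt n$.*

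We do not decide whether $J=I$ in types $B_3,B_4,B_5,C_3,C_4,C_5,F_4$, or for $\mathrm{Sym}_n$ with $4\le n\le7$.

### Method

Huang [Hu], proving a conjecture of Sam [S], found the equations of the non-normal Kalman variety by resolving its coordinate ring *to the right*. The terms are rings finite over the successively deeper strata, shifted in degree by $\binom s2$. We build such a sequence for $\operatorname{Sing}\mathfrak{sl}_5$ from the exterior powers of the normalization, in the spirit of alternating multiple-point complexes [GM]. The first counterexample, for $\mathfrak{sl}_6$, is a quadratic analogue of Kalman's determinant.

## 2. Two lemmas

Semisimple elements are dense in $\operatorname{Sing}\mathfrak g$. Indeed, let $y+x$ be the Jordan decomposition of a singular element, and place $x$ in the nilradical of a Borel subalgebra of $\mathfrak g^y$. Some simple root coordinate of $x$ vanishes, say that of $\alpha$. Then $y'+x$ is conjugate to $y'$ for general $y'\in\ker\alpha$.

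In $\mathrm{Sym}_n$, the zero set of $J$ is the irreducible variety $\{\operatorname{rank}\le n-2\}+\mathbb C\cdot1$. Orthogonally diagonalizable matrices are dense in it.

Let $X$ be $\mathfrak g$ or $\mathrm{Sym}_n$, and let $G$ be the group acting on it. Let $y\in X$ be semisimple, respectively diagonal, and let $\mathfrak l\subset X$ be its centralizer. The ideals $I(\mathfrak l)$ and $J(\mathfrak l)$ are the products of those of the factors of $\mathfrak l$.

**Lemma 1.** *The action map $G\times\mathfrak l\to X$ is smooth at $(1,y)$. Near $y$, the restrictions of $I$ and $J$ generate $I(\mathfrak l)$ and $J(\mathfrak l)$. In particular, $I=J$ implies $I(\mathfrak l)=J(\mathfrak l)$.*

*Proof.* Smoothness follows from $[\operatorname{Lie}G,y]+\mathfrak l=X$. At points of $\mathfrak l$, the gradients of the invariants lie in $\mathfrak l$. Also $\mathfrak t/W_y\to\mathfrak t/W$ is étale at $y$, where $\mathfrak t\ni y$ is a Cartan subspace. This proves the claim for $J$.

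The smooth pullback of $I$ is radical, and by invariance it is extended from the restriction of $I$ to $\mathfrak l$. So that restriction is radical near $y$. Finally, $I(\mathfrak l)/J(\mathfrak l)$ is graded and invariant under translation by $y$. It therefore vanishes if it vanishes near $y$. ∎

Now let $(G,X)=(GL_n,\mathfrak{gl}_n)$ or $(O_n,\mathrm{Sym}_n)$. Let $T\subset G$ be the diagonal subgroup, and let $G_{ab}$ be the copy of $GL_2$ or $O_2$ on coordinates $a<b$. Let $Z$ be the irreducible $G_{ab}$-module of traceless (respectively traceless symmetric) $2\times2$ matrices. Its $T$-fixed line is spanned by $\sigma=\operatorname{diag}(1,-1)$. For a $G$-module $V$ put
$$E(V)=\{v\in V^T:\ v\text{ lies in the $Z$-isotypic component for every }G_{ab}\}.$$
For a diagonal matrix $t$ put $\Delta(t)=\prod_{a<b}(t_a-t_b)$.

**Lemma 2.** *The formula $F(gtg^{-1})=\Delta(t)\,gv$ gives an isomorphism $E(V)\cong(I_N\otimes V)^G$.*

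For $GL_n$ this is close to the generalized Chevalley restriction theorem of [KNV].

*Proof.* Let $y$ be a diagonal matrix whose only coincidence of entries is $y_a=y_b$.

An element $F\in(I_N\otimes V)^G$ is determined by its restriction to diagonal matrices. That restriction is $\Delta(t)v$ for some $v\in V^T$. The differential $dF_y$ gives a $G_{ab}$-map $Z\to V$ sending $\sigma$ to a nonzero multiple of $v$. So $v\in E(V)$.

Conversely, let $v\in E(V)$, and write $v=\phi_{ab}(\sigma)$ with $\phi_{ab}:Z\to V$ equivariant. Transpositions act on $v$ by $-1$. Hence the formula defines a regular map $F$ on the matrices with distinct eigenvalues. On the centralizer $\mathfrak l$ of $y$ we have
$$F(x)=\frac{2\Delta}{t_a-t_b}\,\phi_{ab}(x^0),$$
where $x^0$ is the traceless part of the $2\times2$ block. The scalar factor is symmetric in $t_a,t_b$, so it is a polynomial on $\mathfrak l$. By the smoothness in Lemma 1, $F$ is regular at $y$ and vanishes there.

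If the polar divisor of $F$ were nonempty, it would be the zero set of an invariant polynomial. On diagonal matrices this polynomial could vanish only where $\Delta=0$, so it would vanish at some $y$ as above. Thus $F$ is polynomial. It has degree $N$ and vanishes on a dense subset of the zero set of $I$. ∎

## 3. Proof of Theorem A(2)

By Lemma 1 it suffices to treat $A_5$ and $D_4$, since every listed diagram contains one of them.

**Type $A_5$.** Take
$$V=\textstyle\bigwedge^n(S^2\mathbb C^n)\otimes\det^{-2},\qquad v=e_1^2\wedge\dots\wedge e_n^2 .$$
Since $\bigwedge^2(S^2\mathbb C^2)\otimes\det^{-2}\cong\mathfrak{sl}_2$, we have $v\in E(V)$.

Suppose that $n=\binom{k+1}2$, and let $m_1,\dots,m_n$ be the quadratic monomials in the first $k$ coordinates. Let $A$ have eigenvectors $v_a$ with eigenvalues $t_a$. By Lemma 2,
$$Q_k(A)=\Delta(t)\,\frac{\det\big(m_i(v_a)\big)}{\det(v_1,\dots,v_n)^2}\tag{1}$$
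is a polynomial in $I_N$. It is nonzero because $n$ general points of $\mathbb P^{k-1}$ lie on no quadric. Under diagonal conjugation of $A$ it transforms with weight
$$\mu_k=\big((k-1)^k,(-2)^{n-k}\big).$$

For $k=3$ we get $n=6$ and $\mu_3=(2,2,2,-2,-2,-2)$, which has $\ell^1$-norm $12$. But $J_N$ is a quotient of $\bigwedge^5\mathfrak{sl}_6$, whose weights have $\ell^1$-norm at most $10$. So $Q_3\notin J$. The equation $Q_3=0$ says that the six eigenvectors project to six points of a conic.

**Type $D_4$.** Here $N=12$. Let $u,w$ span an isotropic plane in $\mathbb C^8$. For $A\in\mathfrak{so}_8$ put
$$F(A)=\det\Big(\langle A^{2j}u,u\rangle,\ \langle A^{2j}u,w\rangle,\ \langle A^{2j}w,w\rangle\Big)_{j=1,2,3}.$$
If $A$ is singular and semisimple, then $A^2$ has at most three eigenvalues. So $A^6$ lies in the span of $1,A^2,A^4$. Since the plane is isotropic, $F(A)=0$. Hence $F\in I_{12}$.

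Write $\mathbb C^8$ as an orthogonal sum of four planes. Choose the isotropic plane so that the four quadratic forms pull back to $x^2$, $xy$, $y^2$ and $-x^2-xy-y^2$. On the corresponding Cartan subalgebra, $F$ is a nonzero multiple of $\prod_{a<b}(t_a^2-t_b^2)$. So $F\ne0$.

The stabilizer of the isotropic plane scales $F$ by the cube of the determinant on that plane. Thus $F$ is a highest weight vector of weight $(3,3,0,0)$. By (KW), the highest weights of $J_{12}$ are $(4,1,1,0)$ and $(3,2,2,\pm1)$. So $F\notin J$. ∎

## 4. Proof of Theorem A(1)

By Lemma 1, the type $A$ cases all follow from $\mathfrak{sl}_5$. Types $B_2$ and $G_2$ are treated in §4.6.

Let $R=\mathbb C[\mathfrak{sl}_5]$, let $A$ be the generic traceless matrix, and let $\chi=\det(t-A)$. Put
$$D_r=R[a]\big/\big(\text{minors of size $r+1$ of }A-a\big).$$
This is the generic determinantal ring of $5\times5$ matrices of rank at most $r$. Put $C=D_3$. The kernel of $R\to C$ is $I$. Put $B_s=\bigwedge_R^sC$, with differential $1\wedge-$. We will show that
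$$0\to R/I\to B_1\to B_2\to B_3\to B_4\to0\tag{2}$$
is exact, and read off the generators of $I$.

We use known facts about the rings
$$S_2=R/(\chi=t^5,\ A^3=0),\qquad S_3=R/(\chi=t^5,\ A^2=0).$$

- They are reduced [W2]. So they are the coordinate rings of the nilpotent orbit closures of types $(3,2)$ and $(2,2,1)$, of dimensions $16$ and $12$.
- They are normal [KP] and Gorenstein, with canonical module generated by the top power of the symplectic form [Pa]. So their $h$-polynomials are symmetric, of degrees $8$ and $6$.
- As $GL_5$-modules they are isomorphic to $\mathbb C[GL_5/L]$, with $L=GL_2\times GL_2\times GL_1$ and $L=GL_3\times GL_2$ respectively [BK, KP].

### 4.1. The terms

**Lemma 3.** *We have $B_4=\mathbb C(-6)$, and there are exact sequences*
$$0\to D_2(-3)\to B_2\to P_2(-1)\to0,\qquad 0\to D_1(-5)\to B_3\to P_3(-3)\to0 .$$
*Here $P_2$ is a graded algebra, free over a polynomial ring with generators of degrees $1$ and $2$, with special fibre $S_2$. Likewise $P_3$ is free over a polynomial ring with one generator of degree $1$, with special fibre $S_3$.*

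*Proof.* Let $g$ be the generic monic polynomial of degree $s$, with roots $t_j$. Let $R[g]$ be the polynomial ring in its coefficients. The map
$$f_1\wedge\dots\wedge f_s\mapsto\det(f_i(t_j))/\det(t_j^{i-1})$$
identifies $\bigwedge^sR[t]$ with $R[g](-\binom s2)$. Its value is the determinant of the remainders of the $f_i$ modulo $g$.

For an ideal $\mathfrak a\subset R[t]$, the image of $\mathfrak a\wedge\bigwedge^{s-1}R[t]$ is stable under multiplication by power sums, so it is an ideal. It is generated by the coefficients of the remainders of elements of $\mathfrak a$, as one sees by taking $f_2,\dots,f_s$ among $1,\dots,t^{s-1}$. Hence
$$B_s=H_s\big(-\tbinom s2\big),$$
where $H_s$ is the quotient of $R[g]$ by the condition that $g$ divides $\operatorname{adj}(t-A)$.

Write $\operatorname{adj}(t-A)=gM$ over $H_s$. Then $\chi=gh$ and $(t-A)M=h$ for a monic polynomial $h$. So $H_s$ is equivalently defined by $\chi=gh$ and $h(A)=0$. In particular $H_4=\mathbb C$.

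The identity $\chi'=\operatorname{tr}\operatorname{adj}(t-A)$ and Jacobi's identity for minors of the adjugate give
$$g\mid g'h,\qquad g\cdot(\text{a $2$-minor of }M)=\pm h\cdot(\text{the complementary $3$-minor of }t-A).\tag{3}$$

*The case $s=2$.* Write $x=t-a$, $g=x^2-\delta$ and $h\equiv ux+v \pmod g$, so that $\deg u=2$. The first relation in (3) gives $v=u\delta=0$. The second, read modulo $g$, then shows that $u$ kills the $3$-minors of $A-a$. So the ideal $uH_2$ is a quotient of $D_2(-2)$.

Over $D_2$, the polynomial $(t-a)^2$ divides the adjugate. This gives a map $H_2\to D_2$ sending $u$ to the coefficient of $x^3$ in $\chi$, which is nonzero. Since $D_2$ is a domain, $uH_2\cong D_2(-2)$. The quotient is
$$P_2=R[a,\delta]\big/\big(\chi=g^2(t+4a),\ \ g(A)(A+4a)=0\big).$$

*The case $s=3$.* Write $x=t-b$, $h=x^2-\delta$ and $g=(x-3\gamma)h+ux+v$. The trace condition is $5b+3\gamma=0$. So $H_3$ is generated over $R$ by $a=b+\gamma$ and $\delta$. Comparing coefficients in $g\mid g'h$ gives
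$$2u=9\gamma^2-\delta,\qquad v=-\gamma u,\qquad u(\delta-\gamma^2)=0 .$$
Here $M=x+A-b$. Modulo $h$ we have $g\equiv u(x-\gamma)$, and $x+\gamma$ kills this element. The second relation in (3), read modulo $h$, therefore shows that $u$ kills the $2$-minors of $M|_{x=-\gamma}=A-a$.

Over $D_1$ we may take $g=(t-a)^3$, and then $u=25a^2\ne0$. As before, $uH_3\cong D_1(-2)$. The quotient is
$$P_3=R[a]\big/\big(\chi=(t-6a)^3(t+9a)^2,\ \ (A-6a)(A+9a)=0\big).$$

*Freeness.* The special fibres of $P_2$ over $\mathbb C[a,\delta]$ and of $P_3$ over $\mathbb C[a]$ are $S_2$ and $S_3$. So each graded module $(P_s\otimes V)^{GL_5}$ has $\dim V^L$ generators over the parameter ring. Its rank is at least $\dim V^L$, because the general fibre contains the closed orbit $GL_5/L$. Hence it is free. ∎

### 4.2. Exactness at $B_2$, $B_3$, $B_4$

In this subsection put $p_j=\operatorname{tr}A^j$ and $X_j=A^j-p_j/5$. Write $\operatorname{adj}(t-A)=\sum_{j=0}^4A^j\eta_j(t)$, with $\eta_j$ monic of degree $4-j$.

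Modulo $\chi$, the $R$-span of the entries of the adjugate is already an ideal. Its trace eliminates $\eta_0$. So $C$ has generators $\eta_1,\eta_2,\eta_3,\eta_4=1$, and its relations are the entries of $\sum X_j\eta_j$.

Put $\bar C=C/R\eta_4$. The cokernel of $B_{s-1}\to B_s$ is $\bigwedge^s\bar C$. So exactness at $B_s$ means that $\bigwedge^s\bar C\to B_{s+1}$ is injective. This holds for $s=3,4$, because $\bigwedge^3\bar C=\mathbb C(-6)\cong B_4$ and $\bigwedge^4\bar C=0$.

Let $s=2$. The module $B_3$ has generators $f_1,\dots,f_4$, where $f_i$ is the signed wedge omitting $\eta_i$. Its relations are the entries of
$$X_if_j=X_jf_i .$$
The module $\bigwedge^2\bar C$ has the same presentation with all indices at most $3$. The kernel of $\bigwedge^2\bar C\to B_3$ therefore consists of the elements
$$\sum_{i\le3}\operatorname{tr}(Y_iX_4)f_i,\qquad\text{where } Y_i\in\mathfrak{sl}_5\otimes R\ \text{ and }\ \sum_{i\le3}\operatorname{tr}(Y_iX_i)=0 .$$
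For traceless $Y$ we have $\operatorname{tr}(YX_i)=\operatorname{tr}(YA^{i-1}X_1)$. The coordinates of $X_1=A$ have only Koszul syzygies. So the kernel is generated by the entries of

(a) the traceless part of $X_4f_i-A^{i-1}X_4f_1$, for $i=2,3$;

(b) the tensor $(X_1\otimes X_4-X_4\otimes X_1)f_1$.

In $\bigwedge^2\bar C$, the tensor $(X_i\otimes X_j)f_k$ is totally symmetric in $i,j,k\le3$. Indeed, the relations exchange $k$ with either $i$ or $j$.

Since $A^4f_i=A^3X_if_1$, expression (a) equals $\frac15(p_4X_{i-1}-p_iX_3)f_1$. This vanishes: contract the first factor of $(X_3\otimes X_{i-1}-X_{i-1}\otimes X_3)f_1=0$ with $A$.

Since $A^2X_2f_1=A^3f_2$, we have $X_4f_1=\frac15p_2X_2f_1+X_3f_2$. So (b) vanishes by total symmetry. This proves exactness at $B_2$.

### 4.3. Hilbert series

The dimensions and $h$-vectors are as follows.

| ring | dimension | $h$-vector |
|---|---|---|
| $D_3$ | 21 | 1, 4, 10, 20, 10, 4, 1 |
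| $D_2$ | 16 | 1, 9, 45, 65, 45, 9, 1 |
| $D_1$ | 9 | 1, 16, 36, 16, 1 |
| $P_2$ | 18 | 1, 7, 28, 59, 59, 28, 7, 1 |
| $P_3$ | 13 | 1, 12, 53, 88, 53, 12, 1 |

The ring $D_r$ is Gorenstein with $h$-polynomial of degree $r(5-r)$. Its $h$-vector follows from symmetry and a count of the minors.

The ideal of $S_2$ has one quadric and $25$ further generators of degree $3$. So its $h$-vector is $(1,8,35,87,c,87,35,8,1)$ for some $c$. Dividing by $1+q$ gives the $h$-polynomial of $P_2$. This must be a polynomial, because $P_2$ is a finite $R$-module. Hence $c=118$.

The ring $S_3\cong\mathbb C[GL_5/(GL_3\times GL_2)]$ is the sum of the modules of highest weight $(i,j,0,-j,-i)$, each occurring once. The highest weight vector is a product of corner minors, of total degree $i+j$. So the Hilbert function of $S_3$ begins
$$1,\quad 24,\quad 200+75,\quad 1000+1024 .$$
Symmetry then gives the last row.

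### 4.4. Degrees of syzygies

For a finite graded $R$-module $P$, let $\tau_i(P)$ be the top degree of $\operatorname{Tor}^R_i(P,\mathbb C)$.

**Lemma 4.** *For $1\le s\le4$ we have $\tau_{s-1}(B_s)\le9$ and $\tau_s(B_s)\le10$.*

*Proof.* Suppose that $P$ is also a graded $R[a]$-module, with $\deg a=1$. Then $a$ kills the top degree of $\operatorname{Tor}_i^R(P,\mathbb C)$. The change-of-rings sequence gives
$$\tau_i(P)\le\tau_{i+1}^{R[a]}(P)-1.\tag{4}$$

In Lascoux's resolution [W1, §6.1], $\operatorname{Tor}_j^{R[a]}(D_r,\mathbb C)$ lies in degrees $j+rk$ with $k^2\le j$. Hence
$$\tau_i(D_r)\le i+r\lfloor\sqrt{i+1}\rfloor .$$
The module $P_2$ is Cohen–Macaulay with $h$-polynomial of degree $7$, so $\tau_i(P_2)\le i+7$. Also $\tau_i(B_4)\le i+6$. By Lemma 3, it remains to show that $\tau_i(P_3)\le i+4$ for $i\le3$.

The Betti numbers of $P_3$ over $R[a]$ are those of $S_3$ over $R$. By (4), we need $\tau_j(S_3)\le j+4$ for $j\le4$. The ring $S_3$ is Gorenstein of codimension $12$ and regularity $6$, and its ideal contains no linear forms. By duality, it suffices to prove that $\beta_{j,j+1}(S_3)=0$ for $j\ge8$.

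The quadrics in the ideal are spanned by the $25$ entries of $A^2$. They remain linearly independent when the diagonal entries of $A$ are set to zero. Choose a term order that first compares degrees in the off-diagonal variables. Every quadratic initial monomial then has the form $a_{ik}a_{kl}$ with $k\ne i,l$.

View all monomials of this form as the edges of a graph on the $20$ off-diagonal variables. The neighbours of $a_{ik}$ are the seven off-diagonal variables in row $k$ or column $i$. Two distinct vertices have at most four common neighbours. So there is no complete bipartite subgraph on nine or more vertices.

By Hochster's formula, an edge ideal has $\beta_{j,j+1}\ne0$ only if its graph has a complete bipartite subgraph on $j+1$ vertices. The numbers $\beta_{j,j+1}$ of the initial ideal depend only on its quadrics, and they bound those of $S_3$. ∎

### 4.5. Conclusion for $\mathfrak{sl}_5$

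Let $K=\ker(B_1\to B_2)$, which contains $R/I$. By §4.2, the sequence $0\to K\to B_1\to\dots\to B_4\to0$ is exact. So $\tau_i(K)\le\max_s\tau_{i+s-1}(B_s)$, and Lemma 4 gives
$$\tau_0(K)\le9,\qquad\tau_1(K)\le10 .$$

The next table lists the coefficients of $q^0,\dots,q^{10}$ in $(1-q)^{24}$ times each Hilbert series, computed from §4.3. The last row is the signed sum.

| | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| add $D_3$ | 1 | 1 | 1 | 1 | −24 | 24 | −1 | −1 | −1 | −1 | 0 |
| subtract $P_2(-1)$ | 0 | 1 | 1 | 1 | −24 | 0 | 98 | −77 | −77 | 98 | 0 |
| subtract $D_2(-3)$ | 0 | 0 | 0 | 1 | 1 | 1 | −99 | 351 | −477 | 223 | −2 |
| add $P_3(-3)$ | 0 | 0 | 0 | 1 | 1 | −24 | 0 | 350 | −978 | 672 | 1672 |
| add $D_1(-5)$ | 0 | 0 | 0 | 0 | 0 | 1 | 1 | −99 | 701 | −2374 | 4122 |
| subtract $\mathbb C(-6)$ | 0 | 0 | 0 | 0 | 0 | 0 | 1 | −24 | 276 | −2024 | 10626 |
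| $K$ | 1 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | −4830 |

Thus $\dim K_d=\dim R_d$ for $d\le9$. Since $I_d=0$ in these degrees, $K$ and $R/I$ agree there. As $K$ is generated in degrees at most $9$, we get $K=R/I$. So (2) is exact.

It follows that $I$ is generated in degree $10$, and that $\dim I_{10}=4830$.

By (KW), the highest weights of $J_{10}$ are $(4,-1,-1,-1,-1)$ and $(3,1,-1,-1,-2)$, their duals, and $(2,2,0,-2,-2)$. Weyl's formula gives
$$\dim J_{10}=2\cdot126+2\cdot1701+1176=4830 .$$
Hence $J=I$.

### 4.6. Rank two

Let $\mathfrak g$ be simple of rank two, let $R=\mathbb C[\mathfrak g]$, and let $p_1$ be the quadratic invariant. The complex
$$0\to R^2\xrightarrow{\ \nabla p\ }R\otimes\mathfrak g\xrightarrow{\ \operatorname{ad}x\ }R\otimes\mathfrak g\xrightarrow{\ dp\ }R^2$$
is split exact off $\operatorname{Sing}\mathfrak g$, which has codimension $3$. By the Buchsbaum–Eisenbud criterion, it resolves a Cohen–Macaulay module of codimension $3$.

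The coordinates of $dp_1$ have only Koszul syzygies. So the second generator of this module has annihilator $J$, and $J$ is unmixed. By Lemma 1 and the trivial case of $\mathfrak{sl}_2$, it is generically reduced. Hence $J=I$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Step 1: Howe duality.** Fix a large integer $p$.

- For $O_n$, put $\mathcal F_n=\bigwedge(\mathbb C^n\otimes\mathbb C^p)$ and $\mathfrak k=\mathfrak{so}_{2p}$.
- For $GL_n$, put $\mathcal F_n=\bigwedge(\mathbb C^n\otimes\mathbb C^p\oplus\mathbb C^{n*}\otimes\mathbb C^p)$ and $\mathfrak k=\mathfrak{gl}_{2p}$.

Regard $\mathcal F_n$ as generated by odd vectors $\psi_1,\dots,\psi_p$ and, for $GL_n$, odd covectors $\psi_{-1},\dots,\psi_{-p}$. Give $\psi_j$ the weight $\epsilon_j$. The $\alpha_i$ of §1 with $|i|<p$ are simple roots of $\mathfrak k$.

Skew Howe duality [Ho] states that
$$\mathcal F_n=\bigoplus_\lambda V_\lambda\otimes U_\lambda .$$
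The sum runs over the irreducible $G$-modules whose diagrams have at most $p$ columns (on each side, for $GL_n$). The $U_\lambda$ are distinct irreducible $\mathfrak k$-modules. The degree in $\psi_j$ of a lowest weight vector of $U_\lambda$ is the length of column $j$ of $\lambda$.

The $\mathfrak k$-module $U=\mathcal F_1^T$ is a half-spin module, respectively $\bigwedge^p\mathbb C^{2p}$. Its lowest weight vector is $1$, of weight $-\omega_0$. We have $\mathcal F_n^T=U^{\otimes n}$. Put
$$\mathcal E_n=E(\mathcal F_n)=\bigoplus_\lambda E(V_\lambda)\otimes U_\lambda .$$
By Lemma 2, the multiplicity of $V_\lambda^*$ in $I_N$ equals that of $U_\lambda$ in $\mathcal E_n$. Also $I_N$ is self-dual; for $GL_n$ this follows by transposing matrices.

For $n=2$ only $V_\lambda=Z$ contributes. So $\mathcal E_2\subset\bigwedge^2U$ is irreducible. It contains $1\wedge z$, where $z=\psi_1\psi_2$, respectively $z=\psi_1\psi_{-1}$. By the definition of $E$,
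$$\mathcal E_n=\textstyle\bigwedge^nU\ \cap\ \big(\mathcal E_2\otimes U^{\otimes(n-2)}\big).\tag{5}$$

**Step 2: Kac–Moody homology.** Adjoin $*$ to the diagram of $\mathfrak k$. Grade the resulting Kac–Moody algebra by the coefficient of $\alpha_*$, and let $\mathfrak u=\bigoplus_{i>0}\mathfrak u_i$ be its positive part. Then $\mathfrak u_1\cong U$.

The Garland–Lepowsky theorem [GL] states that $H_n(\mathfrak u)$ has one irreducible summand for each $w$ of length $n$ whose inversions are roots of $\mathfrak u$. Its lowest weight vector is $\bigwedge_{\beta\in\operatorname{Inv}(w)}e_\beta$, of weight $\rho-w\rho$.

The part of degree $n$ is
$$H_n(\mathfrak u)_n=\ker\big(\textstyle\bigwedge^nU\to\mathfrak u_2\otimes\bigwedge^{n-2}U\big),$$
and its summands are indexed by the elements of $\mathcal W_n$ supported on this finite diagram.

For $n=2$ the only such element is $s_*s_0$, with lowest weight vector $1\wedge z$. So $H_2(\mathfrak u)_2=\mathcal E_2$. By (5), $H_n(\mathfrak u)_n=\mathcal E_n$ for all $n$.

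The weights $\rho-w\rho=n\alpha_*+\sum c_j\epsilon_j$ are distinct, and $c_j$ is the degree in $\psi_j$ of the lowest weight vector. Letting $p$ grow proves the decomposition of $I_N$.

**Step 3: the summands in $J$.** Each $\operatorname{Inv}(w)$ contains $\alpha_*$, which corresponds to $1\in U$. Its other roots correspond to monomials $z_1,\dots,z_{n-1}$ of degree at least $2$. So $\sum c_j\ge2(n-1)$.

If the inequality is strict, then $V(w)$ does not occur in tensors of order $2(n-1)$. Hence it does not occur in $J_N$, which is a quotient of $\bigwedge^{n-1}X^*$.

If equality holds, every $z_i$ is quadratic. For $z=\psi_j\psi_k$ put $z(A)=\sum_{a,b} A_{ab}\psi_{j,a}\psi_{k,b}$. Up to a scalar, Lemma 2 sends $1\wedge z_1\wedge\dots\wedge z_{n-1}$ to
$$\det\big(\operatorname{tr}A^r,\ z_1(A^r),\ \dots,\ z_{n-1}(A^r)\big)_{r=0,\dots,n-1},$$
as one checks on diagonal matrices. The coordinates of this covariant lie in $J$.

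**Step 4: the thresholds.** Apply the letters of a reduced word of $w$, from left to right, to the fundamental weight of $*$. This identifies the reduced words of elements of $\mathcal W_n$ with the plays of $n$ moves in the following game. Start with label $1$ at $*$ and $0$ elsewhere. A move fires a vertex labelled $1$: its label becomes $-1$, and each neighbour gains $1$.

Suppose that $*$ fires only once. Then $w=s_*w'$ with $w'$ in the Weyl group of $\mathfrak k$. The inversions other than $\alpha_*$ are then of the form $\alpha_*+\gamma$, with $\gamma$ a root of $\mathfrak k$ of $\alpha_0$-coefficient $1$. These correspond to quadratic monomials, so $V(w)$ occurs in $J_N$.

Between consecutive firings of a vertex, its neighbours fire twice in total. So between the first two firings of $*$, the vertex $0$ fires twice. Between those, other neighbours of $0$ fire twice. This takes at least $6$ moves.

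For $\mathrm{Sym}_n$, the only other neighbour of $0$ is $2$. It fires twice, which forces two further moves, for a total of at least $8$. Hence $J_N=I_N$ for $n\le5$, respectively $n\le7$.

Conversely, the sequences
$$*,0,1,-1,0,*,2,3,4,\dots\qquad\text{and}\qquad *,0,2,1,3,2,0,*,4,5,6,\dots$$
are legal plays for $\mathfrak{gl}_n$ and $\mathrm{Sym}_n$ respectively. The second firing of $*$ contributes the quartic monomial $\psi_1\psi_2\psi_{-1}\psi_{-2}$, respectively $\psi_1\psi_2\psi_3\psi_4$. So $J_N\ne I_N$ for all $n\ge6$, respectively $n\ge8$. ∎

## 6. Proof of Theorem C

For $\nu\in\mathbb Z^n$ put
$$\kappa(\nu)=\sum_i\nu_i^2+\sum_{i<j}|\nu_i-\nu_j| .$$
The Casimir element $\sum_{a,b} E_{ab}E_{ba}$ acts on $V_\lambda$ and on $V_\lambda^*$ by $\kappa(\lambda)$. The function $\kappa$ is convex and symmetric, so $\kappa(\nu)\le\kappa(\lambda)$ for every weight $\nu$ of $V_\lambda$.

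**Lemma 5.** *Every weight $\nu$ of $I_{N+e}$ satisfies $\kappa(\nu)\le4N+ne(e+3)$.*

*Proof.* Let $V$ be irreducible and let $0\ne F\in(I_{N+e}\otimes V)^{GL_n}$. We bound the Casimir eigenvalue of $V$. On diagonal matrices $F(t)=\Delta(t)f(t)$, with $0\ne f\in V^T\otimes\mathbb C[t]_e$.

Let $j_{ab}$ act on $V^T$ as multiplication by $j$ on the part of spin $j$ for $G_{ab}$. On $V^T$, the Casimir element equals $\sum_{a<b}2j_{ab}(j_{ab}+1)$. Let
$$d_{ab}=\tfrac12(t_a-t_b)(\partial_a-\partial_b),$$
which measures the degree in $t_a-t_b$. Give $V$ a unitarily invariant inner product. Give $\mathbb C[t]$ the inner product for which $\partial_a$ is adjoint to $t_a$. Then $j_{ab}$ and $d_{ab}$ are commuting self-adjoint operators.

By equivariance,
$$F(t+xE_{ab})=\exp\!\big(-xE_{ab}/(t_a-t_b)\big)F(t).$$
The left side is a polynomial. So $E_{ab}^jF(t)$ is divisible by $(t_a-t_b)^j$, and therefore so is the spin $j$ part of $F(t)$. Thus every joint eigenvalue $(j,d)$ occurring in $f$ satisfies $j\le d+1$ and $0\le d\le e$. It follows that
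$$2j(j+1)\le4+2(e+3)d .$$
Finally, in degree $e$ we have the operator inequality
$$2\sum_{a<b}d_{ab}=n\sum_at_a\partial_a-\Big(\sum_at_a\Big)\Big(\sum_a\partial_a\Big)\le ne .$$
Pairing with $f$ and summing over $a<b$ gives the bound. ∎

Suppose that $I$ is generated in degrees at most $N+e$. Let $k\ge3$ and $m=\binom{k+1}2$, with $2m\le n$. Let $y$ be diagonal, with two eigenvalues of multiplicity $m$ and all others simple. Let $\mathfrak l$ be its centralizer, with $m\times m$ blocks $A_1$ and $A_2$.

By Lemma 1, $I_{\le N+e}$ surjects $T$-equivariantly onto $I(\mathfrak l)/\mathfrak m_yI(\mathfrak l)$. Consider the product $Q_k(A_1)Q_k(A_2^{\mathsf T})$, with $Q_k$ as in (1). It vanishes at $y$ to order $2\binom m2$, the least possible order in $I(\mathfrak l)$. So it is nonzero in this quotient.

Hence, up to sign, $(\mu_k,-\mu_k,0,\dots,0)$ is a weight of $I_{\le N+e}$. A direct calculation gives
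$$\kappa(\mu_k)=2m(m-1),\qquad\sum_{i,j}|(\mu_k)_i+(\mu_k)_j|=8\tbinom k2^2 .$$
Lemma 5 now yields
$$4m(m-1)+8\tbinom k2^2\ \le\ 2n(n-1)+ne(e+3).$$

For $k=6$ and $n=42$ this reads $3480\le3444+42e(e+3)$. So $e\ge1$.

In general, take the largest $k$ with $k(k+1)\le n$. The left side is then $(3-o(1))n^2$. Hence $e\ge(1-o(1))\sqrt n$. ∎
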